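\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,framed,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\setlist[enumerate]{label=\alph*),itemsep=1pt,topsep=3pt}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{A Short Proof of the Implementability Theorems\\ for Tolled Dynamic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which dynamic edge flows can a planner enforce by charging anonymous tolls to heterogeneous users? Graf, Harks and Schwarz answered this question with a duality-based characterization for networks with several destinations and an additional combinatorial one for networks with a common destination. We give a short, self-contained proof of both results under the original hypotheses, allowing zero travel times and an unbounded time horizon. The proof has two ingredients. First, after deleting a null set of components of the time-expanded graph, one can argue about single particles. Second, one random walk, on copies of the network glued at the destination, produces the required walk flow. These replace a generalization of Zarecki\u{\i}'s theorem and the decomposition theory of a companion paper. The same random walk yields a short proof of the accompanying strong duality theorem.
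\end{abstract}

\section{Introduction}

Road tolls are meant to steer selfish drivers towards a traffic pattern that a planner prefers, so it is natural to ask which patterns they can produce. For static flows, linear programming duality gives the answer, even when users trade money against time at different rates \cite{CDR,FJM,KK,YH}. In a dynamic flow, particles move through the network over time, and both tolls and travel times vary. Graf, Harks and Schwarz \cite{GHS} recently characterized the implementable flows in a very general model of this kind.

Their proofs are long for two reasons. Each rerouting argument has to carry a set of times of positive measure through the network. Moreover, flow on cycles has to be merged measurably into the walks of the commodities. We show that both tasks have short solutions.

\subsection{Related Work}

The closest work is \cite{GHS}, whose theorems we reprove. Its conference version \cite{SODA} treats one source, one destination and weighted travel times. The necessity of the duality-based condition also appears in \cite{SO}. The combinatorial characterization in \cite{GHS} relies on the companion paper \cite{FD}, which decomposes dynamic edge flows into walks and cycles of zero travel time and determines when the cycles can be avoided. We know of no other proof in this generality.

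Frascaria and Olver \cite{FO} construct tolls for optimal flows with scheduling costs. Equilibria under given constant tolls are studied by Rosner, Schr\"oder and Vargas Koch \cite{RSV} and by Graf, Ritter and Vargas Koch \cite{GRV}.

Our two tools are known in other settings. Enlarging a null set to an invariant null set is standard for nonsingular countable equivalence relations; see Feldman and Moore \cite{FM}. Decomposing a flow by a random walk is classical for countable networks \cite[Chapter~3]{LP}. On general state spaces it is used by den Hollander and Jansen \cite{HJ} and by Lov\'asz \cite[Theorem~4.17]{Lov}. We prove the versions that we need.

\subsection{Our Results}

Let $u$ be the edge flow to be implemented. The \emph{master problem} of \cite{GHS} freezes the travel times and costs at their values under $u$ and asks for a cheapest walk flow whose load is at most $u$. Our main purpose is a new proof of the following theorem.

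\begin{framed}\noindent
\textbf{Theorem~\ref{thm:main}} (Single Destination; \cite[Theorem~4.9]{GHS}; informal).
If the master problem admits strong duality, then the following are equivalent:
\begin{enumerate}
\item $u$ is implementable.
\item Used edges that can be reached from the destination along used edges cost nothing.
\item Used cycles through the destination cost nothing.
\item Some optimal solution of the master problem induces $u$.
\end{enumerate}
\end{framed}

We also prove the other three principal theorems of \cite{GHS}. These are the equivalence of a) and d) for several destinations (Theorem~\ref{thm:multi}), the same equivalence for one destination under weaker assumptions on the costs (Theorem~\ref{thm:single}), and a sufficient condition for strong duality (Theorem~\ref{thm:duality}). The characterizations use only basic measure theory. Strong duality additionally uses weak compactness and a minimax theorem.

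\subsection{Technical Contributions}

\paragraph{Single particles.} Along used edges, null sets of times remain null in both directions. Hence all exceptions to an almost-everywhere statement lie in a null set of components of the used time-expanded graph (Lemma~\ref{lem:null}). On the other components we argue as in a discrete graph. No derivatives of arrival times appear, so the generalization of Zarecki\u{\i}'s theorem in \cite{GHS} is not needed.

\paragraph{One random walk.} The hardest step is to turn an optimal solution into one with load exactly $u$. We hand each component of the missing flow to a commodity that touches it, give each commodity its own copy of the network, and glue the copies at the destination. A random walk on this graph uses up all the flow (Theorem~\ref{thm:walk}). Cycles through the destination and cycles of zero travel time are absorbed together, and no cycle is spliced into a walk. We use no result of \cite{FD}.

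\paragraph{What is retained.} Several ideas below come from \cite{GHS}: the master problem, the arguments for Lemmas~\ref{lem:nec} and~\ref{lem:exchange}, pricing unused edges by a constant or by distances to the destination, the induction for a)$\Rightarrow$b), and the plan of distributing the missing flow among the commodities. So does the idea of deriving strong duality by repairing an overloaded flow. In that repair we replace an auxiliary optimization problem by an explicit formula.

\subsection{Paper Organization}

Section~\ref{sec:model} states the model in time-expanded notation. Section~\ref{sec:structure} provides the two tools, and Section~\ref{sec:impl} proves the four theorems.

\section{Model}\label{sec:model}

Let $G=(V,E)$ be a finite directed graph; loops and parallel edges are allowed. Each commodity $i\in I=\{1,\dots,n\}$ has a source $s_i$, a destination $d_i\ne s_i$ and an inflow rate $r_i\in L^1_+(\R)$. All functions are Borel, and we fix nonnegative real-valued representatives of flows.

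\subsection{Dynamic Flows}

We fix an edge flow $u\in L^1_+(E\times\R)$. Under $u$, a particle entering edge $e$ at time $t$ leaves it at time $T_e(t)\ge t$, where $T_e$ is nondecreasing and locally absolutely continuous.

\paragraph{The time-expanded graph.} Its \emph{states} are $X=V\times\R$ and its \emph{arcs} are $Y=E\times\R$. If $e$ leads from $v$ to $v'$, the arc $a=(e,t)$ has tail $a^-=(v,t)$ and head $a^+=(v',T_e(t))$. We write $X_v=\{v\}\times\R$ and regard $r_i$ as a function on $X$ that vanishes outside $X_{s_i}$.

A \emph{trip} $\omega$ is a finite directed walk in this graph, possibly without arcs. It starts at $\omega^-$ and ends at $\omega^+$, and juxtaposition denotes concatenation. Equivalently, a trip is a pair $(w,t)$ of a walk in $G$ and a departure time. Let $\Omega$ be the set of all trips and $\Omega_i$ the set of trips from $X_{s_i}$ to $X_{d_i}$. Each of $X$, $Y$ and $\Omega$ consists of countably many copies of $\R$, and integrals refer to Lebesgue measure on these copies. For a function $p$ on $Y$, let $p(\omega)$ be its sum over the arcs of $\omega$, with multiplicity. An arc $a$ is \emph{used} if $u(a)>0$, and a trip is \emph{used} if all its arcs are.

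\paragraph{Autonomous network loadings.} A \emph{trip flow} is a function $k\in L^1_+(\Omega)$, and a \emph{$k$-trip} is a trip with $k(\omega)>0$. The departure rate of $k$ is $\dep k(x)=\sum_{\omega^-=x}k(\omega)$. Its \emph{load}, if it exists, is the function $\ell(k)\in L^1_+(Y)$ with
\begin{equation}\label{eq:load}
\int_Y p\,\ell(k)=\int_\Omega p(\omega)\,k(\omega)\qquad\text{for all }p\colon Y\to\R_+.
\end{equation}
On indicator functions, the right side defines a measure on $Y$. The load exists exactly when this measure is finite and absolutely continuous. In particular, if $k$ has a load, so does every smaller trip flow. The load is the autonomous network loading $\ell^u$ of \cite{GHS}. There, \eqref{eq:load} is required for the indicators of the sets $\{e\}\times(-\infty,t]$, which is equivalent because these sets determine a finite measure.

\paragraph{Walk flows.} A \emph{walk flow} is a family $h=(h^i)_{i\in I}$ of trip flows that have loads, where $h^i$ vanishes outside $\Omega_i$ and $\dep h^i=r_i$ almost everywhere. Let $\cH$ be the set of walk flows and $\ell(h)=\sum_i\ell(h^i)$. We say that $h$ \emph{induces} $u$ if $\ell(h)=u$. The standing assumptions of \cite[Section~4]{GHS} are in force throughout.

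\begin{assumption}\label{ass:u}\hfill
\begin{enumerate}
\item Some $h_0\in\cH$ induces $u$, and every walk flow inducing $u$ also has $u$ as its flow-dependent network loading.
\item For each edge $e$ entering a destination, the image of the measure $u(e,t)\,dt$ under $T_e$ is absolutely continuous.
\end{enumerate}
\end{assumption}

\subsection{Tolled Equilibria and Implementability}

The private costs of commodity $i$ under $u$ are given by $\Psi^i\colon\Omega_i\to\R_+$, and $\cost(h)=\sum_i\int\Psi^ih^i$. Tolls $p\colon Y\to\R_+$ are \emph{admissible} if $\int pu<\infty$.

\begin{definition}
A walk flow $h$ and admissible tolls $p$ \emph{implement} $u$ if $h$ induces $u$ and the following holds for every $i$ and almost every state $x$: each $h^i$-trip starting at $x$ minimizes $\Psi^i(\omega)+p(\omega)$ among the trips $\omega\in\Omega_i$ starting at $x$. If such a pair exists, $u$ is \emph{implementable}.
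\end{definition}

The master problem is\footnote{In \cite{GHS}, walk flows range over a set $\Lambda$ whose definition also asks that a flow-dependent loading exist. The proofs there check membership in $\Lambda$ by the demands alone, that is, they take $\cH$ as the domain of the master problem. We do the same. Some such convention is necessary. Let $u$ send the inflow $1_{[0,1]}$ along $s,v,d,v',d$, with unit travel times as costs, and let the first edge have exit time $\max\{t,1\}$ under every other edge flow. Then only the walk flow inducing $u$ has a flow-dependent loading. It would be optimal with multiplier $0$, although $u$ is not implementable.}
\begin{equation}\label{eq:P}
\OPT=\inf\{\cost(h): h\in\cH,\ \ell(h)\le u\}.\tag{P}
\end{equation}
It is \emph{well-posed} if $\OPT<\infty$. It admits \emph{strong duality} if it has an optimal solution and a \emph{multiplier}, that is, admissible tolls $p$ with
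\begin{equation}\label{eq:dual}
\inf_{h\in\cH}\Bigl(\cost(h)+\int p\,\ell(h)\Bigr)=\OPT+\int pu.
\end{equation}

\section{Structural Results on Network Loadings}\label{sec:structure}

The statements in this section that do not refer to $u$ hold for every finite graph with exit times as above. We will also apply them to an auxiliary graph.

\subsection{Flow Conservation}

Call $f\in L^1_+(Y)$ \emph{regular} if $\{a:f(a)>0,\ a^+\in N\}$ is null for every null set $N\subseteq X$. For regular $f$, define integrable functions on $X$ by
\[
\out f(x)=\sum_{a^-=x}f(a),\qquad \int_S\inn f=\int_{\{a^+\in S\}}f\quad(S\subseteq X),\qquad \nabla f=\out f-\inn f.
\]
Here $\inn f$ exists by the Radon--Nikodym theorem.

The flow $u$ is regular, and hence so is every smaller flow. For $N\subseteq\bigcup_iX_{d_i}$ this is Assumption~\ref{ass:u}b). If $N$ is a null set of other states, then on every $h_0^i$-trip an arc with head in $N$ is followed by an arc with tail in $N$. So \eqref{eq:load} gives $\int_{\{a^+\in N\}}u\le\int_{\{a^-\in N\}}u=0$.

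Suppose that $k$ has a regular load. Apply \eqref{eq:load} to $1_S(a^-)$ and to $1_S(a^+)$ and subtract. The sum along each trip telescopes, so $\int_S\nabla\ell(k)=\int_S\dep k-\int_{\{\omega^+\in S\}}k$. If all $k$-trips start outside $X_d$ and end in $X_d$, then almost everywhere
\begin{equation}\label{eq:cons}
\nabla\ell(k)=\dep k\ \text{ outside }X_d,\qquad \nabla\ell(k)\le0\ \text{ on }X_d.
\end{equation}

\subsection{Null Sets and Components}

A continuous nondecreasing map $T\colon\R\to\R$ sends Borel sets to Borel sets. Indeed, taking images commutes with unions, and it commutes with complements in $T(\R)$ up to the countably many values that have several preimages. In particular, the states, arcs and endpoints of the trips in a Borel set form Borel sets.

An \emph{$f$-component} is a connected component of the graph with states $X$ and arcs $\{f>0\}$, with directions ignored. Let $[S]_f$ be the union of the $f$-components that meet $S$.

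\begin{lemma}\label{lem:null}
Let $f$ be regular and $S\subseteq X$ Borel. Then $[S]_f$ is Borel, and it is null if $S$ is null.
\end{lemma}
\begin{proof}
We obtain $[S]_f$ by repeating the following step countably often: add to $S$ the sets
\[
\{a^+:f(a)>0,\ a^-\in S\}\quad\text{and}\quad\{a^-:f(a)>0,\ a^+\in S\}.
\]
Both are Borel. If $S$ is null, the first is null because locally absolutely continuous functions map null sets to null sets, and the second is null because $f$ is regular.
\end{proof}

Suppose that each of countably many statements holds for almost every state, arc or trip. Put the exceptional states, the tails of the exceptional arcs and the starts of the exceptional trips into a Borel null set $N$. To \emph{discard} the exceptions means to restrict attention to the components outside the null set $[N]_f$. On these, \emph{all the statements hold without exception}, and no arc with $f>0$ enters or leaves them. We take $f=u$ unless stated otherwise. Flows defined on the remaining components are extended by zero.

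\begin{lemma}\label{lem:support}
Let $h$ be feasible for \eqref{eq:P} and $g^i=\ell(h^i)$. After changing $h$ on a null set and discarding, the following holds for all $i$.
\begin{enumerate}
\item Every $h^i$-trip is used, starts in $\{r_i>0\}$, and has $g^i>0$ on all its arcs.
\item Every state with $r_i>0$ and every arc with $g^i>0$ lies on an $h^i$-trip.
\end{enumerate}
If $h$ induces $u$, we may further assume that every used arc lies on an $h^i$-trip for some $i$.
\end{lemma}
\begin{proof}
By \eqref{eq:load} for the indicator of $\{\min(g^i,u)=0\}$ and by $\dep h^i=r_i$, almost every $h^i$-trip satisfies a). Set $h^i=0$ on the others. By \eqref{eq:load} for the indicator of the arcs that now lie on no $h^i$-trip, and again by $\dep h^i=r_i$, statement b) holds almost everywhere. Discard the exceptions. If $h$ induces $u$, also discard the exceptions to $\sum_ig^i=u$.
\end{proof}

From now on, feasible walk flows, including $h_0$, are taken in this form.

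\subsection{Decomposition by a Random Walk}

We release particles according to the supply of a flow and let them choose arcs in proportion to the flow. They can miss only components without supply.

\begin{theorem}\label{thm:walk}
Let $f$ be regular with $\nabla f=\lambda-\kappa$, where $\lambda,\kappa\in L^1_+(X)$. Then there is a trip flow $k$ with $\dep k=\lambda$ and $\ell(k)\le f$ such that all $k$-trips end in $\{\kappa>0\}$. If almost every arc with $f>0$ lies in an $f$-component that meets $\{\lambda>0\}$, then $\ell(k)=f$.
\end{theorem}
\begin{proof}
Let $m=\out f+\kappa$ and $q(a)=f(a)/m(a^-)$, with $0/0=0$. A particle at $x$ takes the outgoing arc $a$ with probability $q(a)$ and otherwise stops. If $m(x)>0$, it stops with probability $\kappa(x)/m(x)$. Let $k(\omega)$ be $\lambda(\omega^-)$ times the probability that a particle starting at $\omega^-$ traverses $\omega$ and then stops.

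One step turns a density $\rho\in L^1_+(X)$ of particles into the density $P\rho$ given by
\[
\int_SP\rho=\int_{\{a^+\in S\}}q(a)\rho(a^-),
\]
which exists because $f$ is regular. We have $Pm=\inn f$ and hence $m=\lambda+Pm$. Iterating gives
\[
\rho:=\sum_{j\ge0}P^j\lambda\le m.
\]
As $m$ is integrable, the mass $\int P^j\lambda$ that makes at least $j$ steps tends to zero. So almost every particle stops, which means $\dep k=\lambda$. Summing over the steps gives $\ell(k)(a)=q(a)\rho(a^-)\le f(a)$. Since $\rho\le m$, almost no particle visits $\{m=0\}$. Hence almost every $k$-trip ends in $\{\kappa>0\}$, and we set $k=0$ on the others.

For the last assertion, let $\nu=m-\rho$ and $Z=\{\nu>0\}$. From $\rho=\lambda+P\rho$ we get $P\nu=\nu$. Therefore
\[
0=\int_X(\nu-P\nu)=\int_Z\frac{\nu\kappa}{m}
\qquad\text{and}\qquad
0=\int_{X\setminus Z}P\nu=\int_{\{a^+\notin Z\}}q(a)\nu(a^-).
\]
So, almost everywhere, $\kappa=0$ on $Z$ and $f=0$ on the arcs leaving $Z$. Integrating $\nabla f=\lambda-\kappa$ over $Z$ now yields
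\[
\int_Z\lambda+\int_{\{a^-\notin Z,\ a^+\in Z\}}f=0.
\]
After discarding a null set of $f$-components, $Z$ is thus a union of $f$-components on which $\lambda=0$. By hypothesis, almost every arc with $f>0$ then has its tail outside $Z$. For these arcs, $\ell(k)(a)=q(a)m(a^-)=f(a)$.
\end{proof}

\section{Implementability}\label{sec:impl}

\subsection{Duality-Based Characterization}

We begin with necessity, which holds for any number of destinations.

\begin{lemma}\label{lem:nec}
If $h$ and $p$ implement $u$, then $h$ is optimal for \eqref{eq:P}.
\end{lemma}
\begin{proof}
Let $h'$ be feasible. For each commodity, $h$ and $h'$ have the same departure rates, and $h$ uses only cheapest trips. By \eqref{eq:load},
\[
\cost(h)+\int pu\le\cost(h')+\int p\,\ell(h')\le\cost(h')+\int pu.
\]
Subtract the finite number $\int pu$.
\end{proof}

Conversely, a multiplier rules out all profitable deviations to used trips.

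\begin{lemma}\label{lem:exchange}
Let \eqref{eq:P} be well-posed, $p$ a multiplier, and $h$ an optimal solution inducing $u$. Put $c^i(\omega)=\Psi^i(\omega)+p(\omega)$. For almost every $x$, each $h^i$-trip starting at $x$ minimizes $c^i$ among the used trips in $\Omega_i$ starting at $x$.
\end{lemma}
\begin{proof}
By \eqref{eq:load} and \eqref{eq:dual}, $h$ minimizes $\sum_i\int c^ih^i$ over $\cH$, and the minimum is finite. Suppose the lemma fails. Since there are countably many walks, there are a commodity $i$, two $s_i,d_i$-walks $w,w'$, and a set of times $t$ of positive measure on which $h^i(w,t)>0$, the trip $(w',t)$ is used, and $c^i(w',t)<c^i(w,t)$. At these times, move the flow $h^i(w,t)$ to $w'$. This strictly lowers the objective.

To get a contradiction, it remains to check that the moved flow has a load. Its measure in \eqref{eq:load} is finite because $w'$ is a single walk. If a null set of arcs has the set of tails $N$, then every used trip containing one of these arcs starts in the null set $[N]_u$. So the measure is absolutely continuous.
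\end{proof}

It remains to price the unused arcs. If total costs are bounded, a constant suffices.

\begin{theorem}[{\cite[Theorem~4.4]{GHS}}]\label{thm:multi}
Let \eqref{eq:P} admit strong duality with a bounded multiplier. Suppose that every $h$ inducing $u$ is supported on finitely many walks and that each $\Psi^i$ is essentially bounded on its $h^i$-trips. Then $u$ is implementable by bounded tolls if and only if some optimal solution of \eqref{eq:P} induces $u$.
\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{lem:nec}. Let $h$ be optimal and induce $u$, and let $p$ be a bounded multiplier. By hypothesis, some constant $C$ bounds $c^i$ on almost all $h^i$-trips, for all $i$. In particular, \eqref{eq:P} is well-posed. Put $p^*=p+C\cdot1_{\{u=0\}}$. The costs of used trips, including all $h^i$-trips, do not change, and every other trip pays at least $C$ on its first unused arc. By Lemma~\ref{lem:exchange}, $h$ and $p^*$ implement $u$.
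\end{proof}

This argument evaluates tolls only on arcs whose tail is in the $u$-component of the starting state. By Lemma~\ref{lem:null}, it therefore applies to every nonnegative representative of $p^*$.

From now on, all commodities have the same destination $d$. The costs are \emph{separable} if there are functions $\psi^i\colon Y\to\R_+$ with $\Psi^i(\omega)=\psi^i(\omega)$ on $\Omega_i$. In this case we charge, on each unused arc, the cost of finishing the journey along used arcs.

\begin{theorem}[{\cite[Theorem~4.7]{GHS}}]\label{thm:single}
Consider a single destination and separable costs, and let \eqref{eq:P} be well-posed and admit strong duality. Then $u$ is implementable if and only if some optimal solution of \eqref{eq:P} induces $u$.
\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{lem:nec}. For sufficiency, take $h$ and $p$ as in Lemma~\ref{lem:exchange} and discard its exceptions. Now $c^i=\psi^i+p$ is defined on all trips. Let $\phi^i(y)$ be the infimum of $c^i$ over the used trips from $y$ to $X_d$, or $0$ if there are none. As there are countably many walks, $\phi^i$ is a real-valued Borel function. Define admissible tolls by
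\[
p^*(a)=\begin{cases}p(a)&\text{if $a$ is used,}\\ \max_i\phi^i(a^-)&\text{otherwise.}\end{cases}
\]
Let $\omega$ be an $h^i$-trip and let $\omega'\in\Omega_i$ have the same start. If $\omega'$ is used, it is not cheaper than $\omega$ by Lemma~\ref{lem:exchange}. Otherwise write $\omega'=\alpha a\beta$, where $a$ is the first unused arc. The state $a^-$ is $\omega^-$ or the head of a used arc, so it lies on an $h^j$-trip for some $j$. Hence there is a used trip $\eta$ from $a^-$ to $X_d$. Lemma~\ref{lem:exchange} gives $c^i(\omega)\le c^i(\alpha\eta)$ for every such $\eta$. Taking the infimum,
\[
(\psi^i+p^*)(\omega)=c^i(\omega)\le c^i(\alpha)+\phi^i(a^-)\le(\psi^i+p^*)(\omega').\qedhere
\]
\end{proof}

\subsection{Combinatorial Characterization}

Call an arc or a trip \emph{free} if $\psi^i$ vanishes on it for every $i$. The following conditions are those of \cite[Assumption~4.8]{GHS}; we need the last one only for cycles that avoid $d$.

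\begin{assumption}\label{ass:cost}\hfill
\begin{enumerate}
\item The costs are separable.
\item A trip $\omega$ from $X_d$ to $X_d$ with $\psi^i(\omega)=0$ for some $i$ is free.
\item For almost every $t$: if all edges $e$ of a simple cycle in $G-d$ satisfy $u(e,t)>0$ and $T_e(t)=t$, then these arcs $(e,t)$ are free.
\end{enumerate}
\end{assumption}

\begin{theorem}[{\cite[Theorem~4.9]{GHS}}]\label{thm:main}
Consider a single destination $d$, let Assumption~\ref{ass:cost} hold, and let \eqref{eq:P} be well-posed and admit strong duality. Then the following are equivalent.
\begin{enumerate}
\item $u$ is implementable.
\item For almost every $x\in X_d$, every used trip starting at $x$ is free.
\item For almost every $x\in X_d$, every used trip from $x$ to $X_d$ is free.
\item Some optimal solution of \eqref{eq:P} induces $u$.
\end{enumerate}
\end{theorem}

The representative of $u$ was arbitrary, so b) and c) do not depend on it. The main work is b)$\Rightarrow$d). There we show that the flow missing from an optimal solution is free, distribute it among the commodities, and apply Theorem~\ref{thm:walk}.

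\begin{proof}
The implication d)$\Rightarrow$a) is part of Theorem~\ref{thm:single}.

\step{a)$\Rightarrow$b).}
Let $h$ and $p$ implement $u$, and discard the exceptions to the equilibrium condition. We show by induction on its length that every used trip $\omega$ starting in $X_d$ extends to a free trip $\omega\eta$ that ends in $X_d$ and pays no toll. This is trivial for length zero.

Suppose it holds for $\omega$, and let $\omega a$ be used. The arc $a$ lies on an $h^i$-trip $\alpha a\beta$. Since $\alpha\eta$ is an alternative for commodity $i$,
\[
(\psi^i+p)(a\beta)\le(\psi^i+p)(\eta)=0.
\]
So $\psi^i$ and $p$ vanish on the trip $\omega a\beta$ from $X_d$ to $X_d$. It is free by Assumption~\ref{ass:cost}b), and it is the required extension of $\omega a$.

\step{b)$\Leftrightarrow$c).}
Clearly b) implies c). Conversely, by Lemma~\ref{lem:support} the last arc of a used trip lies on an $h_0^i$-trip. So the used trip extends to a used trip ending in $X_d$, and c) implies b).

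\step{b)$\Rightarrow$d).}
Let $h$ be optimal, $g^i=\ell(h^i)$ and $\Delta=u-\sum_ig^i$. Applying \eqref{eq:cons} to $h_0$ and $h$ gives $\nabla\Delta=0$ outside $X_d$. Discard the exceptions to b) and to $\Delta\ge0$. Let $R\supseteq X_d$ be the set of states reachable from $X_d$ by used trips. By b), every used arc with tail in $R$ is free.

\begin{claim}\label{cl:free}
Almost every arc with $\Delta>0$ is free.
\end{claim}
\begin{proof}
Put $\Phi=0$ on $R$ and $\Phi(v,t)=1/(1+\exp t)$ elsewhere. No used arc leaves $R$ and no arc goes back in time, so $\Phi(a^-)\ge\Phi(a^+)$ on used arcs. On the other hand,
\[
\int_Y\bigl(\Phi(a^-)-\Phi(a^+)\bigr)\Delta(a)=\int_X\Phi\,\nabla\Delta=0.
\]
Hence almost every arc with $\Delta>0$ either has both ends in $R$, and is free, or has both ends outside $R$ and takes no time.

Let $\Delta'$ be the restriction of $\Delta$ to the arcs of the second kind. Then $\nabla\Delta'=1_{X\setminus R}\nabla\Delta=0$. Since these arcs take no time, $\Delta'(\cdot,t)$ is a static circulation in $G-d$ for almost every $t$. Each edge in the support of a static circulation lies on a simple cycle in that support, so Assumption~\ref{ass:cost}c) applies.
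\end{proof}

Let $K_i$ be the set of states on $h^i$-trips. Give each $\Delta$-component to the first commodity that touches it:
\[
S_i=[K_i]_\Delta\setminus\bigcup_{j<i}[K_j]_\Delta,\qquad f^i(a)=g^i(a)+1_{S_i}(a^-)\,\Delta(a).
\]

\begin{claim}\label{cl:split}
We have $\sum_if^i=u$, and $\nabla f^i=r_i$ outside $X_d$. Every arc with $f^i>0$ lies in an $f^i$-component that meets $\{r_i>0\}$.
\end{claim}
\begin{proof}
An arc with $\Delta>0$ is used, so it lies on a trip of $h_0$. Follow that trip backwards as long as its arcs have $\Delta>0$. We stop at its start, where some $r_j$ is positive, or at the head of a used arc with $\Delta=0$, on which some $g^j$ is positive. In both cases we are in $K_j$, by Lemma~\ref{lem:support}b). So the arc is given to a commodity, and $\sum_if^i=u$.

As $S_i$ is a union of $\Delta$-components, $\nabla f^i=\nabla g^i+1_{S_i}\nabla\Delta$. Outside $X_d$ this equals $r_i$.

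Finally, an arc with $f^i>0$ lies on an $h^i$-trip, or in a $\Delta$-component that is given to $i$ and meets an $h^i$-trip. By Lemma~\ref{lem:support}a), that trip has $f^i>0$ on all its arcs and starts in $\{r_i>0\}$.
\end{proof}

Now take one copy of $G$ for each commodity and identify the $n$ copies of $d$. On the arcs of copy $i$, put $\hat f=f^i$ and $\hat\psi=\psi^i$. The flow $\hat f$ is regular. Let $\lambda$ equal $r_i$ on copy $i$, and let $\kappa$ equal $-\nabla u$ on $X_d$ and $0$ elsewhere. Then $\kappa\ge0$ by \eqref{eq:cons}. By Claim~\ref{cl:split}, we have $\nabla\hat f=\lambda-\kappa$, and the connectivity hypothesis of Theorem~\ref{thm:walk} holds. We obtain a trip flow $k$ in the glued graph with $\dep k=\lambda$ and $\ell(k)=\hat f$ whose trips end in $X_d$.

Let $h_*^i$ be the projection to $G$ of the part of $k$ that starts in copy $i$. Then $h_*$ is a walk flow with load $\sum_if^i=u$. A trip starting in copy $i$ stays there until it first reaches $X_d$. For almost every $k$-trip, all later arcs project to used arcs with tail in $R$, and these are free. Thus $\hat\psi$ of the trip equals $\psi^i$ of its projection. By \eqref{eq:load} and Claim~\ref{cl:free},
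\[
\cost(h_*)=\int\hat\psi\hat f=\sum_i\int\psi^if^i=\sum_i\int\psi^ig^i=\cost(h).
\]
So $h_*$ is optimal and induces $u$.
\end{proof}

\subsection{A Sufficient Condition for Strong Duality}

The preceding proofs do not depend on this subsection. Here we use two classical results.
\begin{itemize}
\item \emph{Dunford--Pettis criterion} \cite[Section~4.7]{Bog}. A set $F\subseteq L^1$ is relatively weakly compact if for each $\varepsilon>0$ there is an integrable $b\ge0$ with $\int(|h|-b)_+\le\varepsilon$ for all $h\in F$.
\item \emph{Minimax theorem} \cite{Kne,Fan}. Let $H$ and $K$ be nonempty convex sets, with $K$ compact in a Hausdorff topological vector space. If $L\colon H\times K\to\R$ is affine in each variable and continuous in the second, then $\max_K\inf_HL=\inf_H\max_KL$.
\end{itemize}

\begin{theorem}[{\cite[Theorem~4.20]{GHS}}]\label{thm:duality}
Consider a single destination. Suppose there is a constant $C$ such that, for every feasible $h$ and every $i$, we have $\Psi^i\le C$ on almost all $h^i$-trips. Then \eqref{eq:P} admits strong duality with a multiplier $0\le p\le C$.
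\end{theorem}
\begin{proof}
\step{An optimum exists.}
The feasible set is nonempty and convex. By Fatou's lemma and \eqref{eq:load}, it is closed in $L^1(\Omega)^I$ and the cost is lower semicontinuous on it. Every feasible $h$ satisfies $h^i(\omega)\le r_i(\omega^-)$, and this bound is integrable over the trips with at most $j$ arcs. The longer trips carry mass at most $\frac1j\int u$. By the Dunford--Pettis criterion, the closed convex sublevel sets of the cost are weakly compact. So the minimum is attained.

\step{Overload can be repaired.}
We claim that every $h\in\cH$ satisfies
\begin{equation}\label{eq:penalty}
\OPT\le\cost(h)+C\int(\ell(h)-u)_+.
\end{equation}
With $0/0=0$, put
\[
\theta=\frac{(\ell(h)-u)_+}{\ell(h)},\qquad \tilde h^i(\omega)=\Bigl(1-\max_{a\in\omega}\theta(a)\Bigr)h^i(\omega).
\]
Let $r_i'=r_i-\dep\tilde h^i$ be the demand that was removed, and let $r'=\sum_ir_i'$. By \eqref{eq:load}, bounding the maximum by a single term from below and by the sum from above,
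\[
\ell(\tilde h)\le(1-\theta)\ell(h)\le u\qquad\text{and}\qquad\int r'\le\int\theta\,\ell(h)=\int(\ell(h)-u)_+.
\]
The flow $f=u-\ell(\tilde h)$ is regular, and $\nabla f=r'\ge0$ outside $X_d$ by \eqref{eq:cons}. Apply Theorem~\ref{thm:walk} with the positive and negative parts of $\nabla f$. It gives a trip flow $k$ that ends in $X_d$, has load at most $f$, and satisfies $\dep k=r'$ outside $X_d$. Hence
\[
\bar h^i(\omega)=\tilde h^i(\omega)+k(\omega)\,\frac{r_i'(\omega^-)}{r'(\omega^-)}
\]
defines a feasible walk flow. Almost all of its trips cost at most $C$, so $\cost(\bar h)\le\cost(h)+C\int r'$. This proves \eqref{eq:penalty}.

\step{A multiplier exists.}
Let $H$ be the set of walk flows of finite cost, let $K=\{p\in L^\infty(Y):0\le p\le C\}$, which is weak$^*$ compact, and let $L(h,p)=\cost(h)+\int p\,(\ell(h)-u)$. The right side of \eqref{eq:penalty} is $\max_{p\in K}L(h,p)$. By the minimax theorem, some $p\in K$ satisfies $L(h,p)\ge\OPT$ for all $h\in H$, and hence for all $h\in\cH$. An optimal $h$ has $L(h,p)\le\OPT$, which gives \eqref{eq:dual}.
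\end{proof}

For example, let $u$ vanish outside the time interval $[t_0,t_1]$ and let $\psi^i(e,t)=\gamma_i(T_e(t)-t)$ with $\gamma_i>0$. Then Assumption~\ref{ass:cost} holds, and every used trip lasts at most $\max_eT_e(t_1)-t_0$. So Theorem~\ref{thm:duality} applies, and the four statements of Theorem~\ref{thm:main} are equivalent without any hypothesis on \eqref{eq:P}. This recovers \cite[Corollary~4.21]{GHS}.

\section{Conclusions}

The characterizations of Graf, Harks and Schwarz follow from discrete rerouting arguments and two facts about the time-expanded graph. Null sets stay null when enlarged to whole components, and a proportional random walk exhausts an integrable flow on every component that has supply. The question raised in \cite{GHS} of when strong duality holds for several destinations is not settled here. The repair in \eqref{eq:penalty} does not extend directly, because the random walk may deliver a particle to the destination of another commodity.

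\end{document}
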